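\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title[Generic MZ inequalities and interpolation]{The density conditions for Marcinkiewicz-Zygmund inequalities and interpolation are generically sufficient}
\author{Claude}
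\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 94A20; Secondary 33C55, 41A05, 42C15, 60B20}
\keywords{Spherical harmonics; Marcinkiewicz-Zygmund inequalities; Interpolation; Landau densities; Universal sampling; Paley-Wiener spaces}

\begin{abstract}
The density conditions for Marcinkiewicz-Zygmund inequalities and for interpolation by spherical harmonics in $\Sd$, $d\ge2$, are necessary but not sufficient. We prove that the strict conditions become sufficient after an arbitrarily small perturbation of the points. Thus they characterize both properties on an open dense set of separated families. In $\R^d$ we prove the corresponding converse to Landau's theorem, for all compact spectra at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. On the unit sphere $\Sd\subset\R^{d+1}$ we write $\dist$ for the geodesic distance, $B(u,\theta)$ for the cap of center $u$ and radius $\theta$, and $\|\cdot\|_p$ for the $L^p$ norm with respect to surface measure. For real $s\ge0$, let $\Pi_s$ be the span of the spherical harmonics of degree at most $s$. The closed unit ball of $\R^d$ is $\B$, and $|\cdot|$ applied to a set is Lebesgue measure.

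A triangular family $\Z=\{\Z(L)\}_{L\ge0}$ consists of finite lists of points $\Z(L)=(z_{Lj})_{1\le j\le m_L}$ in $\Sd$. It is \textbf{uniformly separated} if
$$\inf_{L}\ \min_{j\ne k}\ (L+1)\dist(z_{Lj},z_{Lk})>0.$$

\begin{definition}
Let $t>0$ and $1\le p<\infty$. The family $\Z$ is $L^p$-\textbf{Marcinkiewicz-Zygmund} ($L^p$-MZ) for $\Pi_{tL}$ if there is $C$ such that, for all large $L$,
$$C^{-1}L^{-d}\sum_j|Q(z_{Lj})|^p\le\|Q\|_p^p\le CL^{-d}\sum_j|Q(z_{Lj})|^p,\qquad Q\in\Pi_{tL}.$$
It is $L^p$-\textbf{interpolating} for $\Pi_{tL}$ if there is $C$ such that, for all large $L$ and all values $c_j$, some $Q\in\Pi_{tL}$ satisfies $Q(z_{Lj})=c_j$ and $\|Q\|_p^p\le CL^{-d}\sum_j|c_j|^p$. For $p=\infty$ the inequalities are $\|Q\|_\infty\le C\max_j|Q(z_{Lj})|$ and $\|Q\|_\infty\le C\max_j|c_j|$.
\end{definition}

The usual case is $t=1$. We disregard finitely many values of $L$ because they have no effect on the densities.

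\begin{definition}
The \textbf{lower} and \textbf{upper densities} of $\Z$ are
\begin{align*}
D^-(\Z)&=\liminf_{\alpha\to\infty}\liminf_{L\to\infty}\min_{u\in\Sd}\alpha^{-d}\,\#\big(\Z(L)\cap B(u,\tfrac{\alpha}{L+1})\big),\\
D^+(\Z)&=\limsup_{\alpha\to\infty}\limsup_{L\to\infty}\max_{u\in\Sd}\alpha^{-d}\,\#\big(\Z(L)\cap B(u,\tfrac{\alpha}{L+1})\big).
\end{align*}
The \textbf{critical density} is
$$D_d=\frac{|\B|^2}{(2\pi)^d}=\frac{2}{d!\,d\sqrt\pi}\,\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}.$$
\end{definition}

J. Marzo \cite[Theorem 1.6]{Ma} proved that, for a uniformly separated family and any $1\le p\le\infty$,
\begin{equation}\label{nec}
\begin{aligned}
\Z\text{ is $L^p$-MZ for }\Pi_{tL}\ &\Longrightarrow\ D^-(\Z)\ge t^dD_d,\\
\Z\text{ is $L^p$-interpolating for }\Pi_{tL}\ &\Longrightarrow\ D^+(\Z)\le t^dD_d.
\end{aligned}
\end{equation}
His statement is for $t=1$. To get \eqref{nec}, apply it to the families $\ell\mapsto\Z(\lceil\ell/t\rceil+i)$, respectively $\ell\mapsto\Z(\lfloor\ell/t\rfloor-i)$, for $0\le i\le1/t$.

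No density condition is sufficient. A maximal $\e/L$-separated subset of the zero set of a zonal harmonic of degree $L$ has lower density at least $c\e^{1-d}$, and it is not MZ for $\Pi_L$. On the other hand, $2L+2$ equispaced points on a great circle have upper density $0$ and are not interpolating for $\Pi_L$. Our main result says that every failure of this kind disappears under a suitable perturbation, as small as we wish.

\begin{definition}
For families $\Z,\W$ with the same cardinalities $m_L$ put
$$\mathbf d(\Z,\W)=\min\Big\{1,\ \sup_{L,j}\,(L+1)\dist(z_{Lj},w_{Lj})\Big\},$$
and put $\mathbf d(\Z,\W)=1$ if the cardinalities differ. We denote by $\X$ the space of uniformly separated families with this metric.
\end{definition}

The space $\X$ is open in the complete metric space of all families, so it is a Baire space. Two families at distance less than $1$ have the same densities. The following theorem is proved in section \ref{SecProofs}.

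\begin{theorem}\label{main}
Let $t>0$.
\begin{enumerate}
\item[(i)] The families in $\X$ that are $L^p$-MZ for $\Pi_{tL}$ for every $1\le p\le\infty$ form an open and dense subset of $\{\Z\in\X:D^-(\Z)>t^dD_d\}$.
\item[(ii)] The families in $\X$ that are $L^p$-interpolating for $\Pi_{tL}$ for every $1\le p\le\infty$ form an open and dense subset of $\{\Z\in\X:D^+(\Z)<t^dD_d\}$.
\end{enumerate}
\end{theorem}

So a uniformly separated family has arbitrarily small perturbations that are MZ for all $p$ \emph{if and only if} its lower density exceeds the critical one, and similarly for interpolation. No structure is assumed, and no point is added or removed. One perturbation can even serve for all ratios $t$.

\begin{corollary}\label{cor}
There is a dense $G_\delta$ subset of $\X$ whose elements $\Z$ have the following property for every $t>0$. The family $\Z$ is $L^p$-MZ for $\Pi_{tL}$ for all $p$ if and only if $D^-(\Z)>t^dD_d$, and it is $L^p$-interpolating for $\Pi_{tL}$ for all $p$ if and only if $D^+(\Z)<t^dD_d$.
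\end{corollary}

The model for these problems is the Paley-Wiener space $PW^p_\Omega$ of functions in $L^p(\R^d)$ with spectrum in a compact set $\Omega$. We use the characters $e_\xi(x)=e^{i\xi\cdot x}$. A separated sequence $\Lambda$ is \emph{sampling} for $PW^p_\Omega$ if $\|f\|_p$ is comparable to the $\ell^p$ norm of $f|_\Lambda$. It is \emph{interpolating} if the restriction map is onto $\ell^p$. Let $D^\pm(\Lambda)$ be the Beurling densities, that is, the limits as $T\to\infty$ of the largest and smallest number of points per unit volume in a cube of side $T$. H. Landau \cite{La} showed that, for $p=2$, sampling requires $(2\pi)^dD^-(\Lambda)\ge|\Omega|$ and interpolation requires $(2\pi)^dD^+(\Lambda)\le|\Omega|$.

\begin{theorem}\label{pw}
Let $d\ge1$, and give the space of separated sequences $\Lambda=(\lambda_j)_{j\ge1}$ in $\R^d$ the metric $\min\{1,\sup_j|\lambda_j-\lambda_j'|\}$. It contains a dense $G_\delta$ set whose elements $\Lambda$ satisfy, for every compact $\Omega\subset\R^d$ and every $1\le p\le\infty$:
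\begin{enumerate}
\item[(i)] if $|\Omega|<(2\pi)^dD^-(\Lambda)$, then $\Lambda$ is sampling for $PW^p_\Omega$;
\item[(ii)] if $|\operatorname{int}\Omega|>(2\pi)^dD^+(\Lambda)$, then $\Lambda$ is interpolating for $PW^p_\Omega$.
\end{enumerate}
\end{theorem}

For an interval, the strict density conditions are sufficient without any perturbation. This goes back to A. Beurling \cite{Be}, and J. Ortega-Cerd\`a and J. Saludes \cite{OS} treated the circle. In higher dimensions the known sufficient conditions concern the mesh norm or the separation constant, see \cite{MNW,MP}, and they stay away from the critical density.

Particular sets of nearly critical density are known. On the sphere they are provided by Fekete points, as shown by Marzo and Ortega-Cerd\`a \cite{MO}. For general spectra and other reproducing kernel spaces we refer to M. Bownik and J. T. van Velthoven \cite{BV} and the references there. The closest precedent for Theorem \ref{pw} is the discovery by A. Olevskii and A. Ulanovskii \cite{OU} of \emph{universal} sets, which work for all compact spectra of admissible measure. Their sets are special small perturbations of the integers. B. Matei and Y. Meyer \cite{MM} showed that simple quasicrystals are universal too. In all these results the set is constructed. Here it is prescribed, and universality turns out to be generic. Theorem \ref{pw} appears to be new even for $d=1$.

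We make no claim about a single exponent $1<p<\infty$ at exactly the critical density. That case is tied to the recent theorem of Ortega-Cerd\`a \cite{Or} and Z. Wan \cite{Wa} that the ball has no Riesz basis of exponentials, which X. Huang \cite{Hu} has transferred to the sphere.

The main difficulty is uniformity. Finitely many generic points are always unisolvent, but we need bounds that do not depend on the number of points. Independent random choices do not give such bounds either, because rare bad regions occur somewhere, see \cite{BG}. We show that in a cube of side $R$, measured in wavelengths, a random perturbation has constant $e^{o(R)}$ with high probability. This is enough, since a band-limited function can be localized to the cube with error $e^{-cR}$. The Lov\'asz local lemma then makes all cubes good simultaneously.

Two devices in the local estimate come from other subjects. Applying Cartan's lemma to a determinant is familiar from localization theory \cite{BGS}. Testing one row of a random matrix against a vector determined by the other rows is standard in random matrix theory \cite{RV}.

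Section \ref{SecHarm} collects the facts on spherical harmonics that we need, and section \ref{SecRandom} contains the local estimate. In section \ref{SecFam} we prove general results on stability and on the dependence on $p$. Theorem \ref{pw} is proved in section \ref{SecPW}, and Theorem \ref{main} in section \ref{SecProofs}.

\section{Spherical Harmonics}\label{SecHarm}

Recall that $f\in PW^\infty_{\tau\B}$ satisfies $|f(x+iy)|\le e^{\tau|y|}\|f\|_\infty$ and Bernstein's inequality $|f(x)-f(y)|\le\tau|x-y|\,\|f\|_\infty$.

Let $L\ge1$ and $u\in\Sd$. Identify $u^\perp$ isometrically with $\R^d$ and put
$$\Phi_u(x)=\cos\frac{|x|}L\;u+\sin\frac{|x|}L\;\frac{x}{|x|},\qquad x\in\R^d.$$
By $\Phi_u^{-1}$ we mean the inverse of the restriction to $|x|<\pi L$. The distance and the measure of the sphere, pulled back by $\Phi_u$ and multiplied by $L$ and $L^d$, tend to the Euclidean ones as $L\to\infty$. The convergence is uniform on bounded sets and uniform in $u$.

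\begin{lemma}\label{chart}
If $Q\in\Pi_{tL}$, then $Q\circ\Phi_u\in PW^\infty_{t\B}$ and $\|Q\circ\Phi_u\|_\infty=\|Q\|_\infty$.
\end{lemma}

\begin{proof}
The coordinates of $\Phi_u$ extend to entire functions on $\C^d$. Since $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$, they are $O((1+|z|)e^{|\operatorname{Im}z|/L})$. Now $Q$ is the restriction of a polynomial of degree at most $tL$, so the Paley-Wiener-Schwartz theorem applies. The norms agree because $\Phi_u$ is onto.
\end{proof}

In particular,
\begin{equation}\label{bern}
|Q(v)-Q(w)|\le tL\dist(v,w)\,\|Q\|_\infty,\qquad Q\in\Pi_{tL}.
\end{equation}

To go in the opposite direction, define for $\xi\in\R^d=u^\perp$
$$E_{u,\xi}(w)=\Big(w\cdot u+i\,w\cdot\frac{\xi}{|\xi|}\Big)^{\lfloor|\xi|L\rfloor},\qquad E_{u,0}=1.$$
The expression in parentheses has modulus at most $1$, and equals $1+ix\cdot\xi/(L|\xi|)+O(|x|^2/L^2)$ at $w=\Phi_u(x)$. Hence
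\begin{equation}\label{plane}
E_{u,\xi}\in\Pi_{|\xi|L},\qquad|E_{u,\xi}|\le1,\qquad E_{u,\xi}\circ\Phi_u\to e_\xi\quad(L\to\infty),
\end{equation}
uniformly on bounded sets and in $u$.

We also need localized polynomials. For $\e>0$ and an integer $q\ge1$, let $h=\lceil\e L/q\rceil$ and
$$\psi^{q,\e}_u(w)=\Big(\frac{\sin(h\theta/2)}{h\sin(\theta/2)}\Big)^{2q},\qquad\theta=\dist(w,u).$$
This is a polynomial of degree $q(h-1)$ in $\cos\theta$. Therefore
\begin{equation}\label{bump}
\psi^{q,\e}_u\in\Pi_{\e L},\qquad\psi^{q,\e}_u(u)=1,\qquad0\le\psi^{q,\e}_u\le\min\Big\{1,\Big(\frac{\pi q}{\e L\theta}\Big)^{2q}\Big\}.
\end{equation}
If $\Z\in\X$, a cap of radius $s/L$ with $s\ge1$ contains at most $Cs^d$ points of $\Z(L)$. So for fixed $\e$ and $q\ge d$,
\begin{equation}\label{sums}
\sum_j\psi^{q,\e}_{z_{Lj}}\le C,\qquad\|\psi^{q,\e}_u\|_1\le CL^{-d}.
\end{equation}

Finally, every $\Z\in\X$ satisfies
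\begin{equation}\label{upper}
L^{-d}\sum_j|Q(z_{Lj})|^p\le C\|Q\|_p^p,\qquad Q\in\Pi_{tL},\ 1\le p<\infty,
\end{equation}
by \cite[Corollary 4.6]{Ma}. Taking one point in each generation gives $\|Q\|_\infty\le CL^d\|Q\|_1$.

\section{Random interpolation matrices}\label{SecRandom}

In this section $d\ge1$. Fix $T>0$, $0<\delta\le1$ and a set $\Sigma\subset\frac{2\pi}T\ZZ^d$ with $k\ge1$ elements. Put
$$S=\Sigma+[0,2\pi/T)^d,\qquad\text{so that}\qquad k=(T/2\pi)^d|S|.$$
Choose $\tau$ with $S\subset\tau\B$. The constants $c,C$ may depend on $d,T,\Sigma,\delta$.

A \emph{cell} is a translate of $[0,T)^d$ by an element of $T\ZZ^d$. Let $R=MT$ with $M$ a large even integer. The cube $\Q=[-R/2,R/2)^d$ is the union of $M^d$ cells. The space
$$V_R=\operatorname{span}\{e_\xi:\ \xi\in S\cap\tfrac{2\pi}R\ZZ^d\}$$
has dimension $n=kM^d$. We set
$$r=\lfloor R^{d-2/5}\rfloor,\qquad H=R^{1-1/(3d)},\qquad\beta=1-\frac1{4d}.$$
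As $R\to\infty$ we have $r=o(H^d)$, $\sqrt R=o(H)$ and $H\log^2R=o(R^\beta)$.

\begin{proposition}\label{local}
Let $(\lambda_j)_{j\in J}$ be finitely many points of $\Q$. Let $x_j$ be independent random points, with $x_j$ uniformly distributed in $\lambda_j+\delta\B$. There is a function $\omega(R)\to0$, depending only on $d,T,\Sigma,\delta$, such that the following holds.
\begin{enumerate}
\item[(a)] If each cell of $\Q$ contains at least $k+1$ of the $\lambda_j$, then with probability at least $1-\omega(R)$,
\begin{equation}\label{locS}
\|F\|_\infty\le e^{R^\beta}\max_{j\in J}|F(x_j)|\qquad\text{for all }F\in V_R.
\end{equation}
\item[(b)] If each cell of $\Q$ contains at most $k-1$ of the $\lambda_j$, then with probability at least $1-\omega(R)$ there are $F_j\in V_R$, $j\in J$, with
\begin{equation}\label{locI}
F_j(x_j)=1,\qquad F_j(x_i)=0\quad(i\in J\setminus\{j\}),\qquad\|F_j\|_\infty\le e^{R^\beta}.
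\end{equation}
\end{enumerate}
\end{proposition}

Both \eqref{locS} and \eqref{locI} are closed conditions on $(x_j)$. The proof uses three lemmas. The first is a classical estimate of Cartan-Remez type.

\begin{lemma}\label{cartan}
Let $A\ge1$, and let $\phi$ be entire with $|\phi(0)|\ge1$ and $|\phi(\zeta)|\le e^A$ for $|\zeta|\le4$. Then, with absolute constants,
$$|\{\zeta\in[0,1]:|\phi(\zeta)|\le e^{-s}\}|\le Ce^{-cs/A},\qquad s\ge0.$$
\end{lemma}

\begin{proof}
We may assume $s\ge10A$. By Jensen's formula, $\phi$ has $\nu\le A/\log2$ zeros in $|\zeta|\le2$. Write $\phi=Pg$, where $P$ is the monic polynomial with these zeros. Then $|g|\le e^A$ in $|\zeta|\le4$, and $|g(0)|\ge2^{-\nu}\ge e^{-A}$. Harnack's inequality for $A-\log|g|$ in $|\zeta|<2$ gives $|g|\ge e^{-5A}$ on $[0,1]$.

So $|P|\le e^{-s/2}$ on the set in question. If $\nu=0$ the set is empty. Otherwise Cartan's lemma \cite[Lecture 11]{Le} covers it by discs whose radii sum to at most $2e\cdot e^{-s/(2\nu)}$.
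\end{proof}

\begin{lemma}\label{small}
Let $F\in V_R$ satisfy $\|F\|_\infty\le e^H$, and $|F(y)|\ge1$ at some point with $|y-\lambda|\le H$. If $x$ is uniformly distributed in $\lambda+\delta\B$, then
$$\PP\big(|F(x)|\le e^{-H\log^2R}\big)\le CR^de^{-c\log^2R}.$$
\end{lemma}

\begin{proof}
For each unit vector $v$, apply Lemma \ref{cartan} to $\phi(\zeta)=F(y+2H\zeta v)$ with $A=(1+8\tau)H$. Integrating in polar coordinates, the sublevel set meets $y+2H\B$ in measure at most $CH^de^{-c\log^2R}$. This ball contains $\lambda+\delta\B$.
\end{proof}

For $x_1,\dots,x_n\in\R^d$ consider the square matrix
$$\mathsf A=n^{-1/2}\big(e_\xi(x_j)\big)_{j,\xi},\qquad\xi\in S\cap\tfrac{2\pi}R\ZZ^d.$$
If $F=n^{-1/2}\sum_\xi a_\xi e_\xi$, then
\begin{equation}\label{coef}
\mathsf Aa=(F(x_j))_j,\qquad\|F\|_\infty\le|a|.
\end{equation}

\begin{lemma}\label{sing}
Suppose that each cell of $\Q$ contains exactly $k$ of the points $\lambda_1,\dots,\lambda_n$, and let $x_j$ be as in Proposition \ref{local}. With probability $1-o(1)$ as $R\to\infty$, uniformly in the $\lambda_j$, at most $r$ singular values of $\mathsf A$ are smaller than $e^{-\sqrt R}$.
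\end{lemma}

\begin{proof}
Let $\Delta(x)=\det\mathsf A$. This is an entire function of $x\in(\C^d)^n$, and Hadamard's inequality gives
\begin{equation}\label{had}
|\Delta(x)|\le\exp\Big(\tau\sum_j|\operatorname{Im}x_j|\Big).
\end{equation}

We first find a configuration where $\Delta$ is not too small. Choose $b_1,\dots,b_k\in[0,T)^d$ such that the matrix $\mathsf B=k^{-1/2}(e_\sigma(b_i))_{i,\,\sigma\in\Sigma}$ is invertible. Let $y=(y_j)$ consist of the points $b_i+Tm$ in $\Q$, labelled so that $y_j$ and $\lambda_j$ lie in the same cell. The frequencies are $\xi=\sigma+2\pi l/R$ with $l\in\{0,\dots,M-1\}^d$, and
$$e_\xi(b_i+Tm)=e^{2\pi il\cdot m/M}\,e^{2\pi il\cdot b_i/R}\,e_\sigma(b_i).$$
After a unitary discrete Fourier transform in $m$, the matrix at $y$ becomes block diagonal. Each block is $\mathsf B$ multiplied by a diagonal unitary matrix. Hence $|\Delta(y)|=|\det\mathsf B|^{M^d}\ge e^{-Cn}$.

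Next we move towards $\lambda=(\lambda_j)$ along a single line. Since $|\lambda_j-y_j|\le T\sqrt d$, inequality \eqref{had} shows that
$$\phi(\zeta)=\Delta\big(y+\zeta(\lambda-y)\big)/\Delta(y)$$
satisfies the hypotheses of Lemma \ref{cartan} with $A=Cn$. So there is $\zeta\in[0,1]$ with $1-\zeta<\delta/(T\sqrt d)$ and $|\phi(\zeta)|\ge e^{-C'n}$. This gives an interior point $x^0$ of the convex body $\mathcal K=\prod_j(\lambda_j+\delta\B)$ with $|\Delta(x^0)|\ge e^{-Cn}$.

The random vector $x$ is uniformly distributed in $\mathcal K$. Write $x=x^0+\zeta(x^1-x^0)$ with $x^1\in\partial\mathcal K$. Given $x^1$, the variable $\zeta\in[0,1]$ has density $nd\,\zeta^{nd-1}\le nd$. Lemma \ref{cartan} on each such segment, again with $A=Cn$, gives
$$\PP\big(|\Delta(x)|\le e^{-s}|\Delta(x^0)|\big)\le Cn\,e^{-cs/n}.$$
Taking $s=\frac12n\log^2R$, we get $|\Delta(x)|\ge e^{-n\log^2R}$ with probability $1-o(1)$.

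The squares of the singular values of $\mathsf A$ sum to $n$, and $\log s\le s^2/2$ for $s>0$. If $r'$ of them are smaller than $e^{-\sqrt R}$, it follows that
$$-n\log^2R\le-r'\sqrt R+n/2.$$
Thus $r'\le CR^{d-1/2}\log^2R\le r$ for large $R$.
\end{proof}

It remains to remove these $r$ exceptional directions. We use the one point per cell that the hypotheses leave to spare. Put $\gamma=e^{-H\log^2R}$.

\begin{proof}[Proof of Proposition \ref{local}]
(a) In each cell choose $k$ \emph{main} indices and one \emph{spare} index. Let $\mathsf A$ be the matrix of the main points.

Let $\nu=\lceil(r+1)^{1/d}\rceil$, and sort the cells $Tm+[0,T)^d$ by the residue of $m$ modulo $\nu$. There are at least $r+1$ classes, and $\nu T=o(H)$. So for large $R$ we obtain disjoint sets $G_0,\dots,G_r$ of spare indices such that, for each $i$, every point of $\Q$ is within distance $H$ of some $\lambda_j$ with $j\in G_i$.

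Put $\eta=e^{-R^\beta}$. Let $\mathcal E_i$ be the event that some $F\in V_R$ satisfies
\begin{equation}\label{Ei}
\|F\|_\infty=1,\qquad|F(x_j)|\le\eta\quad\text{for all }j\in J\setminus G_i.
\end{equation}
Let $\mathcal F_i$ be the event that some $F\in V_R$ satisfies \eqref{Ei} and also $\max_{j\in G_i}|F(x_j)|\ge\gamma$.

The event $\mathcal E_i$ depends only on the points $x_j$ with $j\notin G_i$. Fix these points so that it holds, and fix $F$ as in \eqref{Ei}. By periodicity, $|F|=1$ at some point of $\Q$. This point is within distance $H$ of some $\lambda_j$, $j\in G_i$. Lemma \ref{small} and Fubini's theorem give
$$\PP(\mathcal E_i\setminus\mathcal F_i)\le CR^de^{-c\log^2R}.$$

If \eqref{locS} fails, then all the $\mathcal E_i$ hold. Outside an event of probability $o(1)$, all the $\mathcal F_i$ then hold too. Let $F_0,\dots,F_r$ be the corresponding functions, and let $F=\sum c_iF_i$ with $\max|c_i|=1$. Choose $i$ with $|c_i|=1$ and evaluate at the point $x_j$, $j\in G_i$, where $|F_i(x_j)|\ge\gamma$. This gives
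$$\|F\|_\infty\ge\gamma-r\eta\ge\gamma/2.$$
In particular the $F_i$ are linearly independent. On the other hand, $|F|\le(r+1)\eta$ at all the main points. By \eqref{coef}, the coefficient vector $a$ of $F$ satisfies
$$|\mathsf Aa|\le\frac{2\sqrt n\,(r+1)\eta}{\gamma}\,|a|<e^{-\sqrt R}|a|$$
for large $R$. This holds on a space of dimension $r+1$, so $\mathsf A$ has $r+1$ singular values smaller than $e^{-\sqrt R}$. By Lemma \ref{sing} this has probability $o(1)$.

(b) Add \emph{auxiliary} centers so that each cell contains exactly $k$ centers, and perturb them at random in the same way. Every cell contains an auxiliary center. Let $\mathsf A$ be the matrix of all $n$ points.

For $j\in J$, let $\mathcal E_j$ be the event that some $F\in V_R$ satisfies
\begin{equation}\label{Ej}
\|F\|_\infty\le e^H,\qquad\max_{\lambda_j+H\B}|F|\ge1,\qquad F(x_i)=0\quad(i\in J\setminus\{j\}).
\end{equation}
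We claim that the conclusion of Lemma \ref{sing} implies every $\mathcal E_j$. Since $r=o(H^d)$, there are $r+1$ auxiliary points in $\lambda_j+H\B$. So there is a vector $c\in\C^n$, supported on these points and with $\max|c_i|=1$, that is orthogonal to the left singular vectors of all singular values smaller than $e^{-\sqrt R}$. Then $c=\mathsf Aa$ with
$$|a|\le e^{\sqrt R}|c|\le e^H.$$
By \eqref{coef}, the function with coefficients $a$ satisfies \eqref{Ej}. This proves the claim.

The event $\mathcal E_j$ does not depend on $x_j$. Fix the other points so that it holds, and fix $F$ as in \eqref{Ej}. By Lemma \ref{small}, $|F(x_j)|>\gamma$ except with probability $CR^de^{-c\log^2R}$. In that case $F_j=F/F(x_j)$ satisfies \eqref{locI}, because $e^H/\gamma\le e^{R^\beta}$. Summing the exceptional probabilities over the at most $n$ indices $j$ completes the proof.
\end{proof}

To pass from periodic to bounded functions we use a window. For $\e>0$ and an integer $q>d$, let
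$$\chi^{q,\e}(x)=\prod_{i=1}^d\sinc^q\Big(\frac{\e x_i}{q\sqrt d}\Big),\qquad\sinc s=\frac{\sin s}s.$$
Its spectrum lies in $\e\B$, and $|\chi^{q,\e}|\le\chi^{q,\e}(0)=1$. With $|x|_\infty=\max|x_i|$,
\begin{equation}\label{window}
|\chi^{q,\e}(x)|\le\Big(\frac R{16|x|_\infty}\Big)^q\qquad\text{if}\qquad q=\Big\lfloor\frac{\e R}{16\sqrt d}\Big\rfloor.
\end{equation}

\begin{lemma}\label{leak}
Let $\Omega$ be compact with $\Omega+\e\B\subset S$, and let $R$ be large in terms of $d$ and $\e$. If the points $x_j$ satisfy $|x_j|_\infty\le R/2+1$ and \eqref{locS}, then
$$|f(z)|\le e^{R^\beta}\max_j|f(x_j)|+\tfrac12\|f\|_\infty,\qquad f\in PW^\infty_\Omega,\quad|z|_\infty\le R/4.$$
\end{lemma}

\begin{proof}
Take $q$ as in \eqref{window}, and put $g=f\,\chi^{q,\e}(\cdot-z)$. This function is integrable and its spectrum lies in $S$. So $F=\sum_{m\in\ZZ^d}g(\cdot+Rm)$ belongs to $V_R$.

If $|x|_\infty\le R/2+1$ and $m\ne0$, then $|x+Rm-z|_\infty\ge R|m|_\infty/8$. Hence $|F(x)-g(x)|\le C2^{-q}\|f\|_\infty$ for such $x$. Using this at $z$ and at the $x_j$, we get from \eqref{locS}
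$$|f(z)|\le e^{R^\beta}\max_j|f(x_j)|+C(1+e^{R^\beta})2^{-q}\|f\|_\infty.$$
The last coefficient tends to $0$ because $\beta<1$.
\end{proof}

We shall combine the local statements by means of the Lov\'asz local lemma \cite[Chapter 5]{AS}, in the following form. Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $\omega$ and shares variables with at most $N$ others. If $e\omega(N+1)\le1$, then with positive probability none of them occurs.

\section{General results about MZ and interpolating families}\label{SecFam}

Let $\mathcal M_t$ and $\mathcal I_t$ be the sets of families in $\X$ that are, respectively, $L^\infty$-MZ and $L^\infty$-interpolating for $\Pi_{tL}$. The arguments of this section are of a standard kind, compare \cite{Be} and \cite[Lemmas 4.9 and 4.11]{Ma}. We include them in the form that we need.

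\begin{lemma}\label{open}
The sets $\mathcal M_t$ and $\mathcal I_t$ are open in $\X$.
\end{lemma}

\begin{proof}
Suppose that $\Z$ has one of the two properties with constant $C$, and that $\mathbf d(\Z,\W)<\min\{1,1/(2Ct)\}$. By \eqref{bern}, the values of $Q\in\Pi_{tL}$ at corresponding points differ by at most $\|Q\|_\infty/(2C)$. In the MZ case this error is absorbed in the left hand side. In the interpolation case we interpolate at $\Z$, which matches the data at $\W$ up to half their size, and iterate.
\end{proof}

\begin{lemma}\label{allp}
Let $\Z\in\X$ and $1\le p\le\infty$.
\begin{enumerate}
\item[(i)] If $\Z\in\mathcal M_s$ and $t<s$, then $\Z$ is $L^p$-MZ for $\Pi_{tL}$.
\item[(ii)] Suppose that for all large $L$ there are uniformly bounded $\ell_j\in\Pi_{sL}$ that equal $1$ at $z_{Lj}$ and vanish on the rest of $\Z(L)$. If $t>s$, then $\Z$ is $L^p$-interpolating for $\Pi_{tL}$.
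\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi_u=\psi_u^{d,|t-s|}$.

(i) For $Q\in\Pi_{tL}$, apply the hypothesis to $Q\psi_u\in\Pi_{sL}$. For $p<\infty$ this gives
$$|Q(u)|^p\le C\sum_j|Q(z_{Lj})|^p\psi_{z_{Lj}}(u).$$
Integrate in $u$ and use \eqref{sums}. The other inequality is \eqref{upper}, and the case $p=\infty$ is clear.

(ii) The polynomial $Q=\sum_jc_j\ell_j\psi_{z_{Lj}}\in\Pi_{tL}$ takes the values $c_j$. By \eqref{sums} and H\"older's inequality, $\|Q\|_\infty\le C\max|c_j|$, and $|Q|^p\le C\sum_j|c_j|^p\psi_{z_{Lj}}$ for $p<\infty$. Integrate and use \eqref{sums} again.
\end{proof}

The next result, proved by Beurling's method of weak limits, is responsible for the strict inequalities in Theorem \ref{main}.

\begin{proposition}\label{strict}
Let $\Z\in\X$.
\begin{enumerate}
\item[(i)] If $\Z\in\mathcal M_t$, then $\Z\in\mathcal M_s$ for some $s>t$.
\item[(ii)] If $\Z$ is $L^1$-interpolating for $\Pi_{tL}$, then it is $L^1$-interpolating for $\Pi_{sL}$ for some $s<t$.
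\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we argue by contradiction and obtain sequences $L_n\to\infty$ and $u_n\in\Sd$. Let $\Phi_n$ be the map $\Phi_{u_n}$ for $L=L_n$. Along a subsequence, the sets $\Phi_n^{-1}(\Z(L_n))$ converge locally, point by point, to a separated set $\Lambda\subset\R^d$. Bounded coefficients attached to the points converge along a further subsequence.

For $|\xi|+\e<t$ we use the test polynomials
$$P_n=E_{u_n,\xi}\,\psi^{d,\e}_{u_n}\in\Pi_{(|\xi|+\e)L_n}.$$
They satisfy $P_n(u_n)=1$ and $|P_n|\le C_\e(1+L_n\dist(\cdot,u_n))^{-2d}$. Also $P_n\circ\Phi_n\to e_\xi\,\kappa(\e\,\cdot)$, where $\kappa(x)=\sinc^{2d}(|x|/2d)$. The decay allows us to pass to the limit in sums over $\Z(L_n)$ with bounded coefficients.

(i) If the claim fails, there are $Q_n\in\Pi_{(t+1/n)L_n}$ with
$$\|Q_n\|_\infty=Q_n(u_n)=1,\qquad\max_{\Z(L_n)}|Q_n|\to0.$$
By Lemma \ref{chart}, a subsequence of $Q_n\circ\Phi_n$ converges locally uniformly to some $f\in PW^\infty_{t\B}$ with $f(0)=1$ and $f|_\Lambda=0$.

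By the hypothesis and the Hahn-Banach theorem, there are coefficients with $\sum_j|c_{nj}|\le C$ and $P(u_n)=\sum_jc_{nj}P(z_{L_nj})$ for all $P\in\Pi_{tL_n}$. In the limit we get $c\in\ell^1(\Lambda)$ with $\sum c_\lambda e_\xi(\lambda)\kappa(\e\lambda)=1$. Letting $\e\to0$, we find $\sum c_\lambda e_\xi(\lambda)=1$ for $|\xi|<t$.

For $0<a<1$ the spectrum of $f(a\,\cdot)$ is a compact subset of this open ball, so $\sum c_\lambda f(a\lambda)=f(0)=1$. Letting $a\to1$ contradicts $f|_\Lambda=0$.

(ii) If the claim fails, duality gives coefficients with $\max_j|c_{nj}|=1$ and
$$\Big|\sum_jc_{nj}P(z_{L_nj})\Big|\le\frac1nL_n^d\|P\|_1,\qquad P\in\Pi_{(t-1/n)L_n}.$$
Let $u_n$ be a point of $\Z(L_n)$ where the maximum is attained. In the limit we get $0\in\Lambda$ and $c\in\ell^\infty(\Lambda)$ with $|c_0|=1$ and
\begin{equation}\label{annih}
\sum_\lambda c_\lambda e_\xi(\lambda)\kappa(\e\lambda)=0,\qquad|\xi|+\e<t.
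\end{equation}

By hypothesis there is $\ell_n\in\Pi_{tL_n}$ that equals $1$ at $u_n$, vanishes on the rest of $\Z(L_n)$, and has $L_n^d\|\ell_n\|_1\le C$. These polynomials are uniformly bounded. By Lemma \ref{chart} and Fatou's lemma, a subsequence of $\ell_n\circ\Phi_n$ converges to some $f\in PW^1_{t\B}$ with $f(0)=1$ and $f=0$ on $\Lambda\setminus\{0\}$.

For $0<a<1$, integrate \eqref{annih} against the Fourier transform of $f(a\,\cdot)$ and let $\e\to0$. This gives $\sum c_\lambda f(a\lambda)=0$. As $a\to1$ we have $f(a\,\cdot)\to f$ in $L^1$, hence also in $\ell^1(\Lambda)$ by the Plancherel-P\'olya inequality. So $c_0=0$, a contradiction.
\end{proof}

\section{Generic sequences in $\R^d$ are universal}\label{SecPW}

Here $d\ge1$. We first treat a single spectrum.

\begin{lemma}\label{euclid}
Let $\Lambda=(\lambda_j)$ be separated, let $K$ be a finite union of closed cubes, and let $\delta>0$.
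\begin{enumerate}
\item[(a)] If $|K|<(2\pi)^dD^-(\Lambda)$, there are points $x_j\in\lambda_j+\delta\B$ that are sampling for $PW^\infty_K$.
\item[(b)] If $|K|>(2\pi)^dD^+(\Lambda)$, there are points $x_j\in\lambda_j+\delta\B$ that are interpolating for $PW^\infty_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$ and that $3\delta$ is less than the separation constant. By a \emph{grid cube} we mean a translate of $[0,2\pi/T)^d$ by an element of $\frac{2\pi}T\ZZ^d$.

In case (a), choose $\e$ with $|K+2\e\B|<(2\pi)^dD^-(\Lambda)$, and let $S$ be the union of the grid cubes that meet $K+\e\B$. For large $T$ we have $S\subset K+2\e\B$, and every cell contains at least $k+1$ points of $\Lambda$.

In case (b), choose a compact set $K'$ and $\e>0$ with $K'+2\e\B\subset K$ and $|K'|>(2\pi)^dD^+(\Lambda)$. Let $S$ be the union of the grid cubes that meet $K'$. For large $T$ we have $\overline S+\e\B\subset K$, and every cell contains at most $k-1$ points of $\Lambda$.

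Fix such a $T$. Take the $x_j$ independent and uniform in $\lambda_j+\delta\B$. Apply Proposition \ref{local} in each of the cubes $\Q+\frac R2m$, $m\in\ZZ^d$, to the indices $j$ with $\lambda_j$ in that cube. Each cube meets fewer than $3^d$ others. For large $R$, the local lemma gives a choice of the $x_j$ for which \eqref{locS}, respectively \eqref{locI}, holds in any given finite collection of cubes. These conditions are closed in the compact space $\prod_j(\lambda_j+\delta\B)$. So one choice works for all the cubes.

Every point of $\R^d$ is within $R/4$ of the center of one of the cubes, in the norm $|\cdot|_\infty$. In case (a), Lemma \ref{leak} therefore gives
$$\|f\|_\infty\le2e^{R^\beta}\sup_j|f(x_j)|,\qquad f\in PW^\infty_K.$$

In case (b), choose for each $j$ a cube with center within $R/4$ of $\lambda_j$, and take $F_j$ from \eqref{locI} for that cube. Put
$$g_j=F_j\,\chi^{q,\e}(\cdot-x_j),$$
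with $q$ as in \eqref{window}. The spectrum of $g_j$ lies in $K$, and $g_j(x_j)=1$. If $i\ne j$, then either $g_j(x_i)=0$, or $\lambda_i$ is outside the cube and $|x_i-x_j|_\infty\ge R/8$. By \eqref{window} and separation,
$$\sup_i\sum_{j\ne i}|g_j(x_i)|\le CR^de^{R^\beta}2^{-q}\le\tfrac12$$
for large $R$. So the matrix $(g_j(x_i))$ is invertible on $\ell^\infty$. Since $\sum_j|g_j|$ is bounded, every bounded sequence is interpolated by a function $\sum_jc_jg_j\in PW^\infty_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pw}]
The separated sequences form an open subset of a complete metric space, and the densities are locally constant on it. Let $K$ be a finite union of closed cubes with rational vertices, and consider the two sets
\begin{align*}
&\{\Lambda:\ (2\pi)^dD^-(\Lambda)\le|K|,\text{ or $\Lambda$ is sampling for }PW^\infty_K\},\\
&\{\Lambda:\ (2\pi)^dD^+(\Lambda)\ge|K|,\text{ or $\Lambda$ is interpolating for }PW^\infty_K\}.
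\end{align*}
They are open, by Bernstein's inequality as in Lemma \ref{open}, and dense by Lemma \ref{euclid}. Their intersection over all $K$ is a dense $G_\delta$ set. Let $\Lambda$ belong to it.

In case (i), choose $K$ and $\e$ with $\Omega+\e\B\subset K$ and $|K|<(2\pi)^dD^-(\Lambda)$. In case (ii), choose them with $K+\e\B\subset\Omega$ and $|K|>(2\pi)^dD^+(\Lambda)$. Then $\Lambda$ is sampling, respectively interpolating, for $PW^\infty_K$. The proof of Lemma \ref{allp} now gives the result for $PW^p_\Omega$. One uses $|\chi^{d+1,\e}(\cdot-u)|$ in the estimates in place of $\psi_u$, and the Plancherel-P\'olya inequality in place of \eqref{upper}.
\end{proof}

\section{Proofs}\label{SecProofs}

We return to the sphere. Theorem \ref{main} rests on the following two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lemaS}
If $\Z\in\X$, $D^-(\Z)>t^dD_d$ and $\delta>0$, there is $\W\in\mathcal M_t$ with $\mathbf d(\Z,\W)\le\delta$.
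\end{lemma}

\begin{lemma}\label{lemaI}
If $\Z\in\X$, $D^+(\Z)<t^dD_d$ and $\delta>0$, there is $\W\in\mathcal I_t$ with $\mathbf d(\Z,\W)\le\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{allp}(i) and Proposition \ref{strict}(i), the families that are $L^p$-MZ for $\Pi_{tL}$ for all $p$ are exactly those in $\bigcup_{s>t}\mathcal M_s$. This union is open by Lemma \ref{open}, and it is contained in $\{D^->t^dD_d\}$ by \eqref{nec}. If $D^-(\Z)>t^dD_d$, the same inequality holds with some $s>t$ in place of $t$. So Lemma \ref{lemaS} gives density. This proves (i).

By Lemma \ref{allp}(ii), every family in $\bigcup_{s<t}\mathcal I_s$ is $L^p$-interpolating for $\Pi_{tL}$ for all $p$. Conversely, a family with the latter property is $L^1$-interpolating for some $\Pi_{s'L}$ with $s'<t$, by Proposition \ref{strict}(ii). Since $\|Q\|_\infty\le CL^d\|Q\|_1$, it satisfies the hypothesis of Lemma \ref{allp}(ii) for $\Pi_{s'L}$. So it belongs to $\mathcal I_s$ for $s'<s<t$. Now (ii) follows as before from Lemma \ref{open}, \eqref{nec} and Lemma \ref{lemaI}.
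\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For rational $s>0$, the sets $\mathcal M_s\cup\{D^-\le s^dD_d\}$ and $\mathcal I_s\cup\{D^+\ge s^dD_d\}$ are open and dense in $\X$. Take their intersection over all such $s$. The ``if'' parts follow from Lemma \ref{allp}, choosing a rational $s$ close to $t$ on the appropriate side. The ``only if'' parts are contained in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Lemmas \ref{lemaS} and \ref{lemaI}]
We may assume that $\delta\le1/4$ and that $3\delta$ is less than the separation constant of $\Z$. Then every family within distance $\delta$ of $\Z$ belongs to $\X$. We choose the parameters in the order $\e,T,R$, and then consider all large $L$. The remaining generations are left unchanged.

\smallskip
\emph{Step 1: counting points in cells.} Write $\Lambda_u=\Phi_u^{-1}(\Z(L))$. For Lemma \ref{lemaS}, choose $\e$ and $\rho$ with
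$$(2\pi)^{-d}|(t+2\e)\B|<\rho<D^-(\Z)/|\B|.$$
By the definition of $D^-$ there is $\alpha$ with the following property. Given a bounded set, for all large $L$ and all $u$, each ball of radius $\alpha$ centered in that set contains at least $\rho|\alpha\B|$ points of $\Lambda_u$. Averaging over the balls contained in a cell, we find at least $\rho(T-2\alpha)^d$ points in the cell.

Let $S$ be the union of the grid cubes that meet $(t+\e)\B$, and fix $T$ large. Then, for each $R$ and all large $L$, every cell of $\Q$ contains at least $k+1$ points of $\Lambda_u$, for every $u$.

For Lemma \ref{lemaI}, choose $\e<t/2$ and $\rho$ with
$$D^+(\Z)/|\B|<\rho<(2\pi)^{-d}|(t-2\e)\B|.$$
Averaging over the balls that meet a cell gives at most $\rho(T+2\alpha)^d$ points in the cell. Let $S$ be the union of the grid cubes that meet $(t-2\e)\B$, and fix $T$ large. Then $S\subset(t-\e)\B$, and for large $L$ every cell of $\Q$ contains at most $k-1$ points of $\Lambda_u$.

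\smallskip
\emph{Step 2: the choice of the points.} Let $w_j$ be independent and uniformly distributed in the caps $B(z_{Lj},\delta/(L+1))$. Let $U\subset\Sd$ be a maximal $R/(8L)$-separated set. For $u\in U$ put
$$J_u=\{j:\ z_{Lj}\in\Phi_u(\Q)\},\qquad\lambda_j^u=\Phi_u^{-1}(z_{Lj}),\qquad x_j^u=\Phi_u^{-1}(w_j).$$
By separation, $\#J_u\le CR^d$.

For fixed $R$ and $L\to\infty$, the total variation distance between the law of $(x_j^u)_{j\in J_u}$ and the uniform law on $\prod_{j\in J_u}(\lambda^u_j+\delta\B)$ tends to $0$, uniformly in $u$. By Step 1 and Proposition \ref{local}, the points $(x^u_j)_{j\in J_u}$ satisfy \eqref{locS}, respectively \eqref{locI}, with probability at least $1-\omega(R)-o(1)$.

Each $J_u$ meets at most $N$ of the other sets $J_{u'}$, where $N$ depends only on $d$. So for large $R$, and then large $L$, the local lemma gives a choice of the $w_j$ for which the condition holds for every $u\in U$. Let $\W(L)$ consist of these points. For large $L$ we also have $|x_j^u-\lambda_j^u|\le1$.

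\smallskip
\emph{Step 3: the MZ inequality.} Let $Q\in\Pi_{tL}$ and $v\in\Sd$. Write $v=\Phi_u(z)$ with $u\in U$ and $|z|\le R/8$. By Lemma \ref{chart} we may apply Lemma \ref{leak} to $Q\circ\Phi_u$ with $\Omega=t\B$. This gives
$$|Q(v)|\le e^{R^\beta}\max_j|Q(w_j)|+\tfrac12\|Q\|_\infty.$$
Taking the supremum over $v$ proves Lemma \ref{lemaS}.

\smallskip
\emph{Step 4: interpolation.} For each $j$ choose $u=u(j)\in U$ within $R/(8L)$ of $z_{Lj}$, so that $j\in J_u$. Let $F_j=\sum_\xi a_\xi e_\xi$ be given by \eqref{locI} for $J_u$, and put
$$P_j=\sum_\xi a_\xi E_{u,\xi},\qquad g_j=P_j\,\psi^{q,\e}_{w_j},\qquad q=\Big\lfloor\frac{\e R}{16\pi}\Big\rfloor.$$
Then $P_j\in\Pi_{(t-\e)L}$, $g_j\in\Pi_{tL}$, and
$$\|P_j\|_\infty\le\sum_\xi|a_\xi|\le\sqrt n\,e^{R^\beta}.$$

If $i\in J_{u(j)}$, then \eqref{plane} shows that $g_j(w_i)$ tends to $1$ for $i=j$, and to $0$ for $i\ne j$, uniformly as $L\to\infty$. For a given $i$ there are at most $CR^d$ such indices $j$.

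If $i\notin J_{u(j)}$, then $\dist(w_i,w_j)\ge R/(8L)$, and \eqref{bump} gives
$$|g_j(w_i)|\le\sqrt n\,e^{R^\beta}\Big(\frac R{16L\dist(w_i,w_j)}\Big)^{2q}.$$
By separation, the sum of these terms over $j$ is at most $CR^d\sqrt n\,e^{R^\beta}4^{-q}$. This is less than $1/4$ for large $R$.

So for large $L$ the matrix $(g_j(w_i))$ is within $1/2$ of the identity as an operator on $\ell^\infty$. Given values $c_i$, there are then $b_j$ with $\max|b_j|\le2\max|c_i|$ such that $Q=\sum_jb_jg_j$ satisfies $Q(w_i)=c_i$. By \eqref{sums}, $\|Q\|_\infty\le C\max|c_i|$ with $C$ independent of $L$. This proves Lemma \ref{lemaI}.
\end{proof}

\end{document}
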